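# The least singular value of a Ginibre matrix with an arbitrary complex shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipolloni, Erdős and Schröder bounded the lower tail of the least singular value of $X-z$, for a real or complex Ginibre matrix $X$, up to a logarithmic factor. We remove that factor. We then replace the scalar $z$ by an arbitrary complex matrix, keeping the improved scale at the spectral edge and obtaining absolute constants. We also settle their conjecture on real Ginibre matrices with complex shifts. It is false as stated. For bounded shifts a corrected form holds, with a logarithm that appears only when the imaginary part of the shift is close to rank one.

## 1. Introduction

Let $G$ and $G_{\mathbb C}$ be $n\times n$ matrices of independent standard real, respectively complex, Gaussians, and put $X=G/\sqrt n$ and $X_{\mathbb C}=G_{\mathbb C}/\sqrt n$. We write $\sigma(M)$ for the least singular value of $M$, and $A=R+iB$ for the *entrywise* real and imaginary parts of $A$. Constants in $\lesssim$ and $\asymp$ are absolute unless stated otherwise.

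### Known results

Sankar, Spielman and Teng [SST] proved tail bounds for $\sigma(A+X)$ at scale $1/n$, uniformly in real $A$. The optimal constants, for real and for complex noise, are in [BKMS]. Near the spectral edge the true scale is larger. Put
$$c(n,z)=\min\{n^{-3/2},\ n^{-2}|1-|z|^2|^{-1}\}.$$
For $|z|^2\le1+O(n^{-1/2})$, the main theorem of [CES1], as sharpened in [CES2], is
$$\mathbb P\big(\sigma(X-z)^2\le x\,c(n,z)\big)\lesssim x(1+|\log x|)+e^{-n(\operatorname{Im}z)^2/2}\min\Big\{\sqrt x,\frac{x}{\sqrt n|\operatorname{Im}z|}\Big\}.\tag{1}$$
For $X_{\mathbb C}$ only the first term is present. The best results I know for general shifts are the following.

* For complex noise, M. and T. Shcherbina [SS] proved the bound $x(1+|\log x|)$ under regularity assumptions on the shift.
* For real noise and bounded complex $A$, Erdős and Ji [EJ], improving on [BGKS, JSS], proved
$$\mathbb P(\sigma(A+X)\le\varepsilon/n)\lesssim\varepsilon^2\Big(1+\frac{|\log\varepsilon|+\log n}{\sigma(B)}\Big).$$
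They allow non-Gaussian entries.
* Hu, Song and Wu [HSW] determined $\mathbb E\,\sigma(A+G)$ up to constants for real $A$. They use the number $W=W(A)\in(1,n+1]$ defined by
$$W^{-1}+\operatorname{Tr}(W+A^*A)^{-1}=1 .$$
In particular $\mathbb E\,\sigma(A+G)\asymp W^{-1/2}$ if $\operatorname{Tr}(A^*A)^{-1}\ge1$. Their negative moment estimate gives $\mathbb P(\sigma(A+G)\le\varepsilon/\sqrt W)\le8\sqrt\varepsilon$.

### New results

Let $\theta_1(A)\ge\theta_2(A)\ge\cdots$ be the singular values of
$$2\sqrt W\,(W+AA^*)^{-1/2}\,B\,(W+A^T\bar A)^{-1/2},$$
and put
$$\vartheta_k(A)=\Big(\sum_{j\ge k}\theta_j(A)^2\Big)^{1/2},\qquad \chi=\frac{\sigma(B)}{\|R\|+\sqrt n},\qquad \mathcal I(a,b)=\frac1a\log\frac{ea}{b}\quad(a\ge b>0).$$

**Theorem 1 (real noise).** For all $n$, $A\in\mathbb C^{n\times n}$ and $\varepsilon>0$, the probability $p=\mathbb P(\sigma(A+G)\le\varepsilon/\sqrt W)$ satisfies
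$$\text{(a)}\quad p\lesssim\varepsilon^2+\frac{\varepsilon^2}{\varepsilon+\vartheta_4(A)+\chi},$$
$$\text{(b)}\quad p\lesssim\Big(1+\frac{\sqrt n}{W}\Big)\varepsilon^2\Big(1+\mathcal I\big(\varepsilon+\vartheta_1(A),\,\varepsilon+\vartheta_2(A)\big)\Big).$$
In particular $p\lesssim\varepsilon$ for every $A$.

**Theorem 2 (complex noise).** For all $n$, $A$ and $\varepsilon$, we have $\mathbb P(\sigma(A+G_{\mathbb C})\le\varepsilon/\sqrt W)\le44\,\varepsilon^2$. Moreover, with $g$ a standard complex Gaussian vector,
$$\lim_{\eta\to0}\eta^{-2}\,\mathbb P(\sigma(A+G_{\mathbb C})\le\eta)=\Phi(A):=\mathbb E\,\lambda_{\max}(gg^*-A^*A)_+ .$$
If $A$ is singular or $\operatorname{Tr}(A^*A)^{-1}\ge1$, then $\Phi(A)\asymp W$, so the upper bound is sharp.

**Theorem 3 (scalar shifts).** If $|z|^2\le1+C_0n^{-1/2}$, then for all $x>0$, with constants depending only on $C_0$,
$$\mathbb P\big(\sigma(X-z)^2\le x\,c(n,z)\big)\lesssim x+\frac{x}{\sqrt x+\sqrt n|\operatorname{Im}z|},\qquad \mathbb P\big(\sigma(X_{\mathbb C}-z)^2\le x\,c(n,z)\big)\lesssim x .$$

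This is (1) without the logarithm. The exponential factor in (1) is immaterial, because the second term is at most $x$ once $\sqrt n|\operatorname{Im}z|\ge1$.

Conjecture 2.4 of [CES2], at unit noise level, is equivalent to
$$\mathbb P(\sigma(A+X)\le\varepsilon/n)\lesssim\varepsilon^2+\frac{\varepsilon^2}{\varepsilon+\|\operatorname{Im}A\|_{HS}}.\tag{2}$$
There $\operatorname{Im}A=(A-A^*)/2i$. Real shifts have a linear tail, so the relevant matrix is the entrywise imaginary part $B$.

**Corollary 4.** Let $b_1=\|B\|_{HS}$ and $b_2=(\|B\|_{HS}^2-\|B\|^2)^{1/2}$. Then
$$\mathbb P(\sigma(A+X)\le\varepsilon/n)\lesssim(1+\|A\|^2)\Big(\varepsilon^2+\frac{\varepsilon^2}{\varepsilon+b_1}\log\frac{e(\varepsilon+b_1)}{\varepsilon+b_2}\Big).$$

So (2) holds, with $B$ in place of $\operatorname{Im}A$, whenever $A$ is bounded and $b_2\gtrsim b_1$.

**The logarithm is necessary.** Take $n=2$ and $M=G+ie_1e_1^T$. Since $\|M\|\ge1$,
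$$\sigma(M)\le|\det M|\le(1+|g_{11}|)|g_{22}|+|g_{12}g_{21}|.$$
Hence $\mathbb P(\sigma(M)\le\varepsilon)\gtrsim\varepsilon^2\log(1/\varepsilon)$. This disproves (2) under both readings of the imaginary part.

**Corollary 5.** For every real $A$, every $\gamma>0$ and every nonreal $z$,
$$\mathbb P\big(\sigma(A+\gamma X-z)\le\varepsilon\big)\lesssim\frac{n^2\varepsilon^2}{\gamma^2}\Big(1+\frac{\|A-\operatorname{Re}z\|+\gamma}{\sqrt n\,|\operatorname{Im}z|}\Big).$$

For bounded $A$ and $z$ this strengthens the bound $n^2\varepsilon^2/|\operatorname{Im}z|$ conjectured in [BGKS, Section 7].

All results concern Gaussian noise. They do not capture the exponential smallness of the tail far outside the spectrum. I do not know whether the factor $1+\sqrt n/W$ in Theorem 1(b) is needed.

**Method.** A small complex perturbation converts the tail probability into a positive Kac–Rice integral (Section 2). For complex noise, and for scalar shifts, the integral is explicit (Sections 2 and 3). In general it is a Gaussian integral over a real algebraic set of codimension three (Section 4). We bound it with Bézout's theorem, which gives dimension-free constants (Sections 5 and 6).

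Throughout, $\eta=\varepsilon/\sqrt W$. We assume $\varepsilon^2\le1/10$, since the tail bounds are trivial otherwise.

## 2. A Kac–Rice functional and complex noise

Let $e_j(w)$ be the eigenvalues of $w(w+A^*A)^{-1}$, in decreasing order, and put
$$H(w)=w-\sum_je_j(w),\qquad D(w)=\sum_je_j(w)^2 .$$
Then $(H/w)'=D/w^2$, and $H(w)\ge1$ exactly when $w\ge W$. Also $D$ is nondecreasing and $D/w^2$ is decreasing.

For $0\le k\le4$ let $A'=(1+\eta^2)^{-1/2}A\oplus\eta^{-1}I_k$. Then
$$W\le W(A')\le2W.\tag{3}$$
Indeed, $H_A(w)\ge H_{A'}(w)\ge(1+\eta^2)H_A(w)-5\eta^2w$, and $H_A(2W)\ge2$.

**Lemma 6.** Let $Z$ be a $d\times(d-1)$ Gaussian matrix with mean $Z_0$. Suppose the rows $z_i$ of $Z-Z_0$ are independent, with $\mathbb Ez_i^*z_i=\Gamma$. Then
$$\mathbb E\det Z^*Z=\int_0^\infty we^{-w}\det(w\Gamma+Z_0^*Z_0)\,dw .$$

*Proof.* By Cauchy–Binet and multilinearity in the rows, the left side depends only on $Z_0$ and $\Gamma$. By a change of basis and continuity, we may assume that $Z-Z_0$ has independent standard entries. Expand each maximal minor in these entries. Distinct monomials are orthogonal. So each squared minor of $Z_0$ of order $d-1-k$ contributes with coefficient $(k+1)\,k!=\int_0^\infty w^{k+1}e^{-w}dw$. ∎

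The next lemma localises this integral. A similar log-concavity argument appears in [HSW].

**Lemma 7.** Let $\mathsf p$ be a real-rooted polynomial, positive on $(0,\infty)$, with
$$-2\le w\mathsf p'(w)/\mathsf p(w)-\sum_je_j(w)\le1\qquad(w>0).$$
Then $f(w)=we^{-w}\mathsf p(w)$ satisfies $\int_0^\infty f\le2\int_{W/6}^{4W}f$.

*Proof.* Since $\mathsf p'/\mathsf p$ is nonincreasing, $f'/f\ge1/w-3/W$ for $w\le W$. For $w\ge W$ we have $f'/f\le2/w-1/W$. Hence $\int_0^{W/6}f\le\int_{W/6}^{W/3}f$ and $\int_{4W}^\infty f\le2Wf(4W)\le\int_{2W}^{4W}f$. ∎

Let $M$ be a random matrix with a continuous density on $\mathbb C^{d\times d}$, and let $p_{Mx}$ be the density of $Mx$. Define
$$\Psi(x)=p_{Mx}(0)\,\mathbb E\big[\det(M^*M|_{x^\perp})\,\big|\,Mx=0\big],\qquad\mathcal K(M)=\int_{\mathbb C^d}\Psi(x)\,\delta(|x|^2-1)\,dx .$$
Here $|_{x^\perp}$ denotes compression. For unit $x$, $\Psi(x)$ is the integral of the determinant against the density of $M$ over the subspace $\{Mx=0\}$. Thus $\mathcal K$ is linear in the density, and $\mathcal K(\eta M)=\eta^{-2}\mathcal K(M)$. Since $\Psi$ is homogeneous of degree $-2d$, we may replace $|x|^2$ by any positive function homogeneous of degree two.

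**Lemma 8.** We have $\mathcal K(A+G_{\mathbb C})=\Phi(A)$ and $e^{-\sigma(A)^2}\le\Phi(A)\le8W$. Consequently, for any random $M_0$ independent of $G_{\mathbb C}$,
$$\mathbb P(\sigma(M_0)\le\eta)\le e\,\eta^2\,\mathcal K(M_0+\eta G_{\mathbb C}).\tag{4}$$

*Proof.* Put $S=A^*A$. For unit $x$, Lemma 6 gives
$$\Psi(x)=\pi^{-n}\int_0^\infty w\,e^{-x^*(w+S)x}\det(w+S)\;x^*(w+S)^{-1}x\,dw .$$
Substitute $x=(w+S)^{-1/2}g$ and set $f_g(w)=g^*(w+S)^{-1}g$. Then
$$\mathcal K(A+G_{\mathbb C})=\mathbb E\int_0^\infty w\,\delta(f_g(w)-1)\,|f_g'(w)|\,dw .$$
The equation $f_g(w)=1$ has a positive root exactly when $\lambda_{\max}(gg^*-S)>0$, and the root is that eigenvalue. This proves the identity.

By interlacing, Lemma 7 applies to $\det((w+S)|_{x^\perp})$, and it gives $\Phi\le2\cdot4W$. Testing $gg^*-S$ on a bottom eigenvector of $S$ gives $\Phi\ge\mathbb E(|g_1|^2-\sigma(A)^2)_+=e^{-\sigma(A)^2}$. Finally, linearity gives $\eta^2\mathcal K(M_0+\eta G_{\mathbb C})=\mathbb E\,\Phi(M_0/\eta)$, which proves (4). ∎

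**Proof of Theorem 2.** By (3), (4) and Lemma 8, the probability is at most $e\eta^2\Phi(A/\sqrt{1+\eta^2})\le16e\,\varepsilon^2$.

For the limit, use the Jacobian of the singular value decomposition. The limit and $\mathcal K$ each integrate the density of $A+G_{\mathbb C}$ against a bi-unitarily invariant measure on singular matrices. In both measures the nonzero squared singular values have weight $\prod_j\lambda_j^2\prod_{i<j}(\lambda_i-\lambda_j)^2$. So the two agree up to a factor depending only on $n$. That factor is one, because $\Phi(0)=n$ and $\mathbb P(\sigma(G_{\mathbb C})\le\eta)=1-e^{-n\eta^2}$ [E1].

For sharpness, write $e_j=e_j(W)$. If $\operatorname{Tr}S^{-1}\ge1$, then
$$1=H(W)\le W\operatorname{Tr}S^{-1}-\sum_je_j=\sum_j\frac{e_j^2}{1-e_j}.$$
Hence $D(W)\ge1/4$, and this also holds for singular $A$. The event $\lambda_{\max}(gg^*-S)>W$ is the event $\sum_je_j(|g_j|^2-1)>1$, and its probability is $\gtrsim1$. Indeed, if $\max_je_j/\sqrt D$ is below a small absolute constant, use the Berry–Esseen theorem. Otherwise make the largest term large and apply Chebyshev's inequality to the rest. ∎

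## 3. Scalar shifts: proof of Theorem 3

Constants in this section depend on $C_0$. For $A=\zeta I$ with $\zeta=-\sqrt n z$, the equation for $W$ is quadratic and gives
$$W\asymp(n-|\zeta|^2)_++\sqrt n\asymp\frac1{n\,c(n,z)} .$$
The complex case therefore follows from Theorem 2. For $n\le3$ the real case follows from Theorem 1(a), proved independently below, because then $\chi\gtrsim|\operatorname{Im}\zeta|$.

Let $n\ge4$. Apply (4) and divide the matrix by $\sqrt{1+\eta^2}$. This changes $|\zeta|^2$ by $O(\sqrt n)$, and we keep the name $\zeta$. We must bound $\mathcal K(M)$ for $M=\zeta I+Z$, where $Z$ has independent centred Gaussian entries with
$$\mathbb E|Z_{ij}|^2=1,\qquad\mathbb EZ_{ij}^2=\kappa:=(1+\eta^2)^{-1}.$$
Put $y=\operatorname{Im}\zeta$ and $\Delta=1-\kappa^2$, so that $W\Delta\asymp\varepsilon^2$.

Let $x$ be a unit vector, with phase chosen so that $a=x^Tx\in[0,1)$. Write $\bar x=ax+\sqrt{1-a^2}\,x'$ and $S=a^2/(1-\kappa^2a^2)$. The entries of $Zx$ have variance $1$ and pseudo-variance $\kappa a$, so
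$$p_{Mx}(0)=\pi^{-n}(1+\kappa^2S)^{n/2}\exp\big(-|\zeta|^2-2\kappa y^2S+\kappa(1-\kappa)|\zeta|^2S\big).$$
The restriction of $Z$ to $\{x,x'\}^\perp$ is independent of $(Zx,Zx')$. Gaussian regression gives
$$\mathbb E[Zx'\mid Zx]=\frac{\kappa\sqrt{1-a^2}}{1-\kappa^2a^2}\big(\overline{Zx}-\kappa a\,Zx\big).$$
So, given $Mx=0$, the entries of $Mx'$ have variance $\Delta(1+\kappa^2S)$. The mean of $Mx'$ lies in $\operatorname{span}(x,x')$ and has squared norm
$$\Lambda=|\zeta-\kappa(1-\Delta S)\bar\zeta|^2+\kappa^2S(1-\Delta S)|\bar\zeta-\kappa\zeta|^2\lesssim y^2(1+S)+|\zeta|^2\Delta^2(1+S)^2 .$$

For uniform $x$, the variable $a^2$ has density $\frac{n-1}2(1-a^2)^{(n-3)/2}$. This follows from the $2\times2$ real Wishart density. Let $m_j=\mathbb E(\Gamma_{n-1}-|\zeta|^2)_+^j$, where $\Gamma_{n-1}$ is a Gamma variable of shape $n-1$. Lemma 6 now gives
$$\mathcal K(M)=\frac12\int_0^{1/\Delta}(1-\Delta S)^{\frac{n-3}2}\,e^{-2\kappa y^2S+\kappa(1-\kappa)|\zeta|^2S}\;\frac{m_2\Delta(1+\kappa^2S)+m_1\Lambda}{\sqrt{1+\kappa^2S}}\,dS.\tag{5}$$

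We have $m_j\lesssim W^j$, $|\zeta|^2\lesssim W^2$ and $\kappa(1-\kappa)\le\Delta/2$. For $T=\Delta S\in[0,1]$,
$$(1-T)^{\frac{n-3}2}e^{|\zeta|^2T/2}\le e^{-(n-3-|\zeta|^2)T/2-(n-3)T^2/4}\lesssim e^{-cWT}.$$
With $b=y^2+W\Delta$ it follows that
$$\mathcal K(M)\lesssim W\int_0^\infty e^{-cbS}\Big[b(1+S)^{1/2}+(W\Delta)^2(1+S)^{3/2}\Big]dS\lesssim W(1+b^{-1/2}).$$
By (4), the probability is $\lesssim\varepsilon^2+\varepsilon^2/(\varepsilon+|y|)$. ∎

*Remark.* As $\kappa\to1$, (5) tends to
$$m_1\Big(1+\sqrt{\frac\pi2}\,\frac{e^{2y^2}\operatorname{erfc}(\sqrt2|y|)}{2|y|}\Big).$$
This is $\pi$ times the expression for the mean eigenvector self-overlap in [WCF], which gives an independent check of (5).

## 4. Real noise: an integral formula

### 4.1 Padding and angles

Let $d\in\{n,n+4\}$ and $\tilde A=A\oplus I_{d-n}$. With $G'$ an independent standard real Gaussian matrix, set
$$M_0=\begin{pmatrix}A+G&0\\G'&I_{d-n}\end{pmatrix},\qquad M=M_0+\eta G_{\mathbb C},$$
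where $G_{\mathbb C}$ is now $d\times d$. Testing $M_0$ on vectors $(v,-G'v)$ shows that $\sigma(M_0)\le\sigma(A+G)$. Hence
$$p\le e\,\eta^2\mathcal K(M).\tag{6}$$
We can write $M=\tilde A+\mathbf GF$, with $\mathbf G$ a standard real Gaussian $d\times3d$ matrix and
$$F=\begin{pmatrix}I_n\oplus0\\ \eta I_d/\sqrt2\\ i\eta I_d/\sqrt2\end{pmatrix}.$$
For $w>0$ define
$$\mathcal L=\begin{pmatrix}\sqrt wF\\ \tilde A\end{pmatrix},\qquad L=\operatorname{range}\mathcal L\subset\mathbb C^{4d}.$$
The space $L$ contains no nonzero real vector. Let $P_L$ be the orthogonal projection onto $L$, and $\Pi$ the projection onto the first $3d$ coordinates.

From now on $e_j,H,D$ refer to $\tilde A(F^*F)^{-1/2}$, which is the matrix $A'$ in (3). Thus the $e_j(w)$ are the eigenvalues of $P_L\Pi P_L$ on $L$.

Takagi's factorisation of the bilinear form $\xi^T\xi'$ on $L$ gives an orthonormal basis
$$\ell_j=\cos\alpha_j\,\mathbf a_j+i\sin\alpha_j\,\mathbf b_j,\qquad\pi/4\ge\alpha_1\ge\dots\ge\alpha_d\ge0,$$
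where the vectors $\mathbf a_j,\mathbf b_j$ are real and orthonormal. Put $\theta_j=\sin2\alpha_j$, with $\theta_j=0$ for $j>d$, and $\vartheta_k^2=\sum_{j\ge k}\theta_j^2$. We claim that
$$\vartheta_k\gtrsim\vartheta_k(A)+\varepsilon\qquad\text{if }d=n+4,\ \ k\le4,\ \ w\in[W/6,8W].\tag{7}$$

Two facts are immediate from this basis, for any complex subspace. The $\theta_j$ are the singular values of $I-P_L$ restricted to $\bar L$. The $\sin^2\alpha_j$ form the smaller half of the eigenvalues of the real quadratic form $|\operatorname{Im}\xi|^2$ on $L$.

The graph $\{(\sqrt Wx,Ax)\}$ has orthogonal complement $\{(-A^*x,\sqrt Wx)\}$. So by the first fact, its numbers $\theta_j$ are the $\theta_j(A)$. For our $L$, the Rayleigh quotient $|\operatorname{Im}\xi|^2/|\xi|^2$ splits into two blocks:
$$\frac{w|\operatorname{Im}x|^2+w\eta^2|x|^2/2+|\operatorname{Im}Ax|^2}{w(1+\eta^2)|x|^2+|Ax|^2}\ \text{ on }\mathbb C^n,\qquad\frac{w\eta^2|x|^2/2+|\operatorname{Im}x|^2}{(1+w\eta^2)|x|^2}\ \text{ on }\mathbb C^4 .$$
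The first is at least a constant times the quotient for the graph. The second is $\gtrsim\varepsilon^2$. The min–max principle gives (7).

### 4.2 The formula

For $\tau=s+it$ in the upper half-plane $\mathbb H$, let
$$L_\tau=\{\Xi=(\xi_1,\xi_2)\in\mathbb R^{4d\times2}:\ \xi:=\xi_1+\tau\xi_2\in L\}.$$
These coordinates are a variant of the real Schur decomposition used in [E2]. Let $\mathbb E_\tau$ denote expectation for the standard Gaussian measure on $L_\tau$. With $P_+$ the projection onto $L_+=L+\mathbb C\xi_2$, define
$$Q=\Xi^T\Pi\Xi,\qquad\mathcal D=\|(I-P_L)\Xi\|_{HS}^2\,\det(\Xi^T\Pi P_+\Pi\Xi).$$
Let $\varphi$ be a probability density on real symmetric $2\times2$ matrices, invariant under rotations and supported very close to $wI$. Let $\Xi'$ consist of the last $d-n$ rows of $\Xi$. Put
$$I(\tau)=\mathbb E_\tau\big[\varphi(Q)\,\mathcal D\,(1+\|\Xi'\|_{HS}^2)\big],$$
$$u(\tau)=\frac{|1+\tau^2|}{2t},\qquad\rho_j(u)=(1+\theta_j^2u^2)^{-1/2},\qquad\rho=\prod_j\rho_j .$$
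Here $u=\sinh r$, where $r$ is the hyperbolic distance from $\tau$ to $i$.

Right multiplication of $\Xi$ by $SO(2)$ is an isometry and preserves the integrand in $I$. It acts on $\tau$ by hyperbolic rotations about $i$. Hence $I(\tau)$ depends only on $r$.

**Proposition 9.** As the support of $\varphi$ shrinks to $wI$,
$$\mathcal K(M)\lesssim\int_{W/6}^{8W}\Big(\liminf_\varphi\int_{\mathbb H}\rho(u(\tau))\,I(\tau)\,\frac{ds\,dt}t\Big)dw .$$

*Proof. Step 1: introducing $\tau$.* For $x\ne0$ and $\tau\in\mathbb H$, define real two-column matrices $Y,V$ by $Fx=Y_1+\tau Y_2$ and $\tilde Ax=V_1+\tau V_2$. Let $\Sigma>0$ be the Gram matrix of $(\operatorname{Re}Fx,\operatorname{Im}Fx)$. Integration in $s$ and $t$ gives
$$\int_{\mathbb H}\delta(Y^TY-I)\,\frac{2\,ds\,dt}t=\delta(\det\Sigma/\Sigma_{22}-1).$$
We use this in place of $\delta(|x|^2-1)$ in the definition of $\mathcal K$. Set $\Xi=\binom{\sqrt wY}{V}\in L_\tau$. Then $\xi=\mathcal Lx$, and the constraint $Y^TY=I$ reads $Q=wI$.

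*Step 2: conditioning.* The condition $Mx=0$ means $\mathbf GY=-V$. Therefore
$$p_{Mx}(0)\,e^{-w}=(2\pi t)^{-d}e^{-\|\Xi\|_{HS}^2/2}.$$
Conditionally, $M$ has mean $\tilde A-VY^TF$ and row covariance $F^*(I-YY^T)F$. By Lemma 6, the conditional expectation of the determinant is $\int_0^\infty we^{-w}\mathsf p(w)\,dw$, where
$$\mathsf p(w)=\det\big((O\mathcal L)^*(O\mathcal L)|_{x^\perp}\big),\qquad O=I-w^{-1}\Xi\Xi^T\Pi .$$

The space $OL$ is the kernel of $\Xi^T\Pi$ on $L_+$. It has dimension $d-1$ and meets $L$ in dimension at least $d-2$. Since $w\mathsf p'/\mathsf p=\operatorname{Tr}\Pi P_{OL}$ and $\sum_je_j=\operatorname{Tr}\Pi P_L$, Lemma 7 applies to $A'$. By (3), we may restrict to $w\in[W/6,8W]$ at the cost of a factor two.

*Step 3: the determinant.* Let $x_1,\dots,x_{d-1}$ be an orthonormal basis of $x^\perp$. We compute the Gram determinant of $\xi_1,\xi_2,O\mathcal Lx_1,\dots,O\mathcal Lx_{d-1}$ in two ways.

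Column operations turn these vectors into $\xi,\xi_2,\mathcal Lx_1,\dots,\mathcal Lx_{d-1}$. This gives the value $|x|^2\det(\mathcal L^*\mathcal L)\,|(I-P_L)\xi_2|^2$.

On the other hand, $\Xi^T\Pi:L_+\to\mathbb C^2$ annihilates the last $d-1$ vectors and sends $(\xi_1,\xi_2)$ to $wI$. This gives the value $\mathsf p(w)\,w^4/\det(\Xi^T\Pi P_+\Pi\Xi)$.

Since $|Fx|^2=1+|\tau|^2$ and $(I-P_L)\xi_1=-\tau(I-P_L)\xi_2$, we obtain
$$\mathsf p(w)=w^{-4}\det(\mathcal L^*\mathcal L)\,\mathcal D\,\frac{|x|^2}{|Fx|^2}.$$
The last $d-n$ coordinates of $x$ equal $\Xi'(1,\tau)^T$, so $|x|^2/|Fx|^2\le1+\|\Xi'\|_{HS}^2$.

*Step 4: the measure.* We have
$$2t^2\|\Xi\|_{HS}^2=(1+|\tau|^2)|\xi|^2-\operatorname{Re}\big((1+\bar\tau^2)\xi^T\xi\big).$$
Thus $\|\Xi\|_{HS}^2$ splits over the planes $\mathbb C\ell_j$. Its determinant on the $j$-th plane is $t^{-2}(1+\theta_j^2u^2)$. It follows that
$$t^{-d}\det(\mathcal L^*\mathcal L)\,dx=\rho(u)\,d\Xi .$$
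Also $\delta(Y^TY-I)=w^3\delta(Q-wI)$, so the powers of $w$ cancel.

Finally, $(x,\tau)\mapsto Q$ is a submersion, as one sees by varying $\tau$ and the length of $x$. The coarea formula and Fatou's lemma let us replace $\delta(Q-wI)$ by $\varphi(Q)$ under a $\liminf$. ∎

All estimates below are uniform in $\varphi$.

## 5. The local estimate

Fix $w\in[W/6,8W]$ and $r_0\ge0$. Put $t_0=e^{-r_0}$, $u_0=\sinh r_0$, $\rho_j=\rho_j(u_0)$ and $k_j=\tan\alpha_j\asymp\theta_j$. Define
$$m=\sum_j\min(1,k_j^2/t_0^2),\qquad\mu=\sum_j\min(1,\theta_j^2u_0^2)\asymp m\min(1,u_0^2),\qquad h=\frac{c_0}{\sqrt{1+m}},$$
where $c_0$ is a small absolute constant. Consider the cell
$$\mathcal C=\{\tau=hy_1+it_0(1+2hy_2):\ y\in[-1,1]^2\},$$
and let
$$\Upsilon(w)=\sqrt{1+D}\,\Big(1+\frac{H^2}{1+D}\Big)^{-1}.$$

**Proposition 10.** For an absolute constant $C$,
$$\int_{\mathcal C}I(\tau)\,\frac{ds\,dt}t\lesssim(1+\mu)^C\,\Upsilon(w)\,\mathcal E ,$$
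where $\mathcal E$ may be any of the following:

1. $(\rho_1\rho_2)^{-1}$;
2. $1+\sqrt n/w$;
3. $(\rho_1\rho_2)^{-1}(t_0/\chi)^2$, provided $d=n$ and $t_0\le1/10$.

The plan is to bound $\mathcal D$ pointwise by the Jacobian of $Q$ times factors with controlled moments. The Jacobian then turns the integral into a count of roots.

### 5.1 Coordinates on the cell

Call $j$ *small* if $k_j\le2t_0$, and *large* otherwise. Large indices occur only when $t_0<1/2$. In that case $m\asymp\mu$, and there are at most $m$ of them.

Let $g=(g_j,g_j')_{j\le d}$ be standard Gaussian in $\mathbb R^{2d}$, and put
$$p_j=\frac{g_j}{\sqrt{1+k_j^2/t_0^2}},\qquad q_j=\frac{g_j'}{\sqrt{1+k_j^2t_0^2}},\qquad\xi(g,\tau)=\sum_j(p_j+\tau_jq_j)(\mathbf a_j+ik_j\mathbf b_j)\in L .$$
Here $\tau_j=\tau$ for small $j$, and $\tau_j=it_0$ for large $j$. This defines a linear bijection $U_\tau:g\mapsto\Xi$ onto $L_\tau$. Set
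$$\nu=\xi_2-\partial_\tau\xi,\qquad v=\Xi^T\Pi\nu\in\mathbb C^2 .$$
Then $\nu\equiv\xi_2$ modulo $L$. With $d_g$ the differential in $g$ alone,
$$d\xi_1+\tau\,d\xi_2=d_g\xi-\nu\,d\tau.\tag{8}$$

Omitting the index $j$, a small block contributes
$$\xi_1=p\,\mathbf a-\frac kt(sp+|\tau|^2q)\,\mathbf b,\qquad\xi_2=q\,\mathbf a+\frac kt(p+sq)\,\mathbf b,\qquad\nu=\frac kt(p+\bar\tau q)\,\mathbf b.\tag{9}$$
A large block contributes $\nu=\xi_2=(t_0/t)\xi_2^0$ and $\xi_1=\xi_1^0-s\xi_2$, where $\xi_i^0$ is given by (9) at $\tau=it_0$.

These formulas show that $U_{it_0}$ is an isometry, and that $\partial_yU_\tau$ has norm $\lesssim h\min(1,k_j/t_0)$ on block $j$. Hence
$$\|U_\tau-U_{it_0}\|_{HS}\lesssim c_0,\qquad\|\partial_yU_\tau\|\lesssim h.\tag{10}$$

Put $S_\tau=U_\tau^TU_\tau-I$. Then $\mathbb E_\tau f(\Xi)=\mathbb E[\varpi f(U_\tau g)]$, where
$$\varpi=\det(I+S_\tau)^{1/2}e^{-g^TS_\tau g/2}\le e^{f_0},\qquad f_0=\tfrac12(\operatorname{Tr}S_\tau-g^TS_\tau g).$$

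### 5.2 Moments

Call a vector-valued function $f(g,\tau)$ *admissible* if it is a polynomial of degree at most two in $g$ whose coefficients are polynomials of absolutely bounded degree in $s,t,t^{-1}$. Write
$$[f]=\sup_{\tau\in\mathcal C}(\mathbb E|f|^2)^{1/2}.$$
From the formulas above,
$$[f_0]\lesssim c_0,\qquad[\nu]\lesssim\sqrt m,\qquad[v-\mathbb Ev]\lesssim\sqrt m,\qquad[\Xi']\lesssim1,\qquad[\Xi]\lesssim\sqrt n .$$

**Lemma 11.** Each of the following admissible functions satisfies $[f]\lesssim(1+\mu)\sqrt{1+D}$:

* (a) $P_L\Pi\Xi$, the covectors $\xi_i^T\Pi\,d_g\xi_j$, and $Q-\mathbb EQ$;
* (b) $\operatorname{Tr}Q-2\sum_je_j$;
* (c) $h(\bar\tau v_1-v_2)$;
* (d) $(1-|\tau|^2)v_1-Q_{12}$, provided $t_0<1/2$.

*Proof.* (a) On block $j$, the map $U_{it_0}$ sends the two coordinate vectors to
$$(\cos\alpha^+\mathbf a,\ \sin\alpha^+\mathbf b)\quad\text{and}\quad(-\sin\alpha^-\mathbf b,\ \cos\alpha^-\mathbf a),\qquad\tan\alpha^\pm=k\,t_0^{\mp1}.$$
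Let $U^\circ$ be obtained by replacing $\alpha^\pm$ with $\alpha$. Since $|\alpha_j^\pm-\alpha_j|\lesssim\min(1,\theta_ju_0)$, (10) gives $\|U_\tau-U^\circ\|_{HS}^2\lesssim1+\mu$.

The two components $U_i^\circ:g\mapsto\xi_i$ satisfy $U_i^\circ U_i^{\circ T}=\operatorname{Re}P_L$. Also $\|\Pi P_L\Pi\|_{HS}^2=D$. So $U_i^{\circ T}\Pi U_j^\circ$ and $P_L\Pi U_i^\circ$ have Hilbert–Schmidt norm at most $\sqrt D$. The corresponding norms for $U_\tau$ are therefore $\lesssim\sqrt{1+D+\mu}$. This proves (a).

(b) By (a) and $\|S_\tau\|_{HS}\lesssim c_0$, the means $\mathbb E\operatorname{Tr}Q$ and $\mathbb E_\tau\operatorname{Tr}Q$ differ by $O(\sqrt{1+D+\mu})$. The second mean is rotation invariant. Computing it on the imaginary axis, with the basis in (a), gives
$$\mathbb E_\tau\operatorname{Tr}Q-2\sum_je_j=\sum_j\frac{\theta_j^2u^2\cos2\alpha_j}{1+\theta_j^2u^2}\big(\mathbf b_j^T\Pi\mathbf b_j-\mathbf a_j^T\Pi\mathbf a_j\big).$$
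This is $O(1+\mu)$, because $u(\tau)\lesssim u_0+h$ on $\mathcal C$.

(c) The blocks are independent and centred, so means add over blocks. By (9), a small block contributes to $\mathbb E(\bar\tau v_1-v_2)$ the amount
$$\frac kt\,\bar\tau\,(\mathbb Ep^2-\mathbb Eq^2)\,\mathbf a^T\Pi\mathbf b-\frac{k^2}{t^2}\Big[(1+s\bar\tau)(\mathbb Ep^2-\mathbb Eq^2)+(1+2s\bar\tau+|\tau|^2\bar\tau^2)\,\mathbb Eq^2\Big]\mathbf b^T\Pi\mathbf b .$$
Here $|\mathbb Ep^2-\mathbb Eq^2|\lesssim(k/t_0)^2\min(1,u_0)$. The polynomial $1+2s\bar\tau+|\tau|^2\bar\tau^2$ vanishes at $\tau=i$, so it is $O(\min(1,u_0)+h)$. A large block contributes $O(1)$. Thus
$$h\,|\mathbb E(\bar\tau v_1-v_2)|\lesssim hm\big(\min(1,u_0)+h\big)\lesssim1+\sqrt\mu .$$
The fluctuation is $O(h\sqrt m)=O(1)$.

(d) By (9), a small block contributes to the mean
$$\frac kt|\tau|^2(\mathbb Eq^2-\mathbb Ep^2)\,\mathbf a^T\Pi\mathbf b+O(k^2/t^2)=O(k^2/t^2).$$
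A large block contributes $O(1)$. So the mean is $O(m)=O(\mu)$. The fluctuations of $v_1$ and $Q_{12}$ were bounded above. ∎

### 5.3 Pointwise bounds

Give the variables $(g,y)\in\mathbb R^{2d+2}$ the Euclidean metric. Define the one-forms and the Jacobian
$$\omega_{ij}=\xi_i^T\Pi\,d\xi_j,\qquad\omega=\operatorname{Re}\big[(\bar\tau\xi_1-\xi_2)^T\Pi(d\xi_1+\tau d\xi_2)\big],\qquad J=|dQ_{11}\wedge dQ_{12}\wedge dQ_{22}| .$$
By (8) and Lemma 11(a),(c),
$$[\omega]\lesssim(1+\mu)\sqrt{1+D}.\tag{11}$$
With $\beta_j=\Xi^T\Pi\ell_j\in\mathbb C^2$, put
$$N_0=\sum_j\beta_j\beta_j^*,\qquad N=N_0+h^2vv^*,\qquad N_\rho=\sum_j\rho_j\beta_j\beta_j^*+h^2vv^* .$$

**Lemma 12.** Wherever $\varphi(Q)\neq0$:

* (a) $h^2\mathcal D\lesssim(1+h^2|\nu|^2)\det N$;
* (b) $\det N_\rho\lesssim J\,|\omega|$;
* (c) $\sqrt{\det N}\lesssim J\,(|g|+\sqrt n)/w$.

*Proof.* (a) Let $v'=\Xi^T\Pi P_L\nu$. Since $\nu\equiv\xi_2$ modulo $L$,
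$$\mathcal D=(1+|\tau|^2)\Big(|(I-P_L)\nu|^2\det N_0+(v-v')^*\operatorname{adj}(N_0)(v-v')\Big).$$
From $v'v'^*\le|\nu|^2N_0$ we get $v'^*\operatorname{adj}(N_0)v'\le|\nu|^2\det N_0$. Now use $\det N=\det N_0+h^2v^*\operatorname{adj}(N_0)v$.

(b) This is a form of Wirtinger's inequality. Write $d_g\xi=\sum_j\ell_j\,dz_j$. By (8),
$$(\omega_{i1}+\tau\omega_{i2})_{i=1,2}=\sum_j\beta_j\,dz_j-v\,d\tau .$$
Let $\mathbf B$ be the real $4\times(2d+2)$ matrix of this $\mathbb C^2$-valued form. The map $dz_j$ from the $(g_j,g_j')$-plane to $\mathbb C$ has determinant $\rho_j\operatorname{Im}\tau_j$. The map $d\tau$ from the $y$-plane to $\mathbb C$ has determinant $2h^2t_0$.

Let $\mathcal J$ rotate each of these planes by $\pi/2$. Then $\mathbf B\mathcal J\mathbf B^T$ is the real form of the complex matrix
$$i\Big(\sum_j\rho_j(\operatorname{Im}\tau_j)\,\beta_j\beta_j^*+2h^2t_0\,vv^*\Big).$$
Cauchy–Binet and Cauchy–Schwarz therefore give
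$$t_0^2\det N_\rho\lesssim\det(\mathbf B\mathcal J\mathbf B^T)^{1/2}\le\det(\mathbf B\mathbf B^T)^{1/2}=t^2\,|\omega_{11}\wedge\omega_{12}\wedge\omega_{21}\wedge\omega_{22}| .$$
We have $dQ_{ij}=\omega_{ij}+\omega_{ji}$ and $\omega=s\omega_{11}+|\tau|^2\omega_{12}-\omega_{21}-s\omega_{22}$. Hence
$$dQ_{11}\wedge dQ_{12}\wedge dQ_{22}\wedge\omega=\pm4(1+|\tau|^2)\,\omega_{11}\wedge\omega_{12}\wedge\omega_{21}\wedge\omega_{22},$$
and (b) follows.

(c) First we show that $|dQ_{12}\wedge dQ_{22}|\gtrsim\sqrt{\det N}$. For $(\lambda,\zeta)\in L\oplus\mathbb C$, take the tangent vector with $d_g\xi=it\lambda$ and $d\tau=ith\zeta$. Its length is $\lesssim|\lambda|+|\zeta|$, since $U_\tau dg=(-\operatorname{Re}\bar\tau\lambda,\operatorname{Re}\lambda)$.

Put $\lambda'=\lambda-h\zeta\nu$ and $\gamma=\Xi^T\Pi\lambda'\in\mathbb C^2$. By (8), $d\Xi=(-\operatorname{Re}\bar\tau\lambda',\operatorname{Re}\lambda')$, so
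$$dQ_{12}=\operatorname{Re}(\gamma_1-\bar\tau\gamma_2),\qquad dQ_{22}=2\operatorname{Re}\gamma_2 .$$
The complex functionals $\gamma_1-\bar\tau\gamma_2$ and $\gamma_2$ of $(\lambda,\zeta)$ have a Gram matrix $N'$ with $\det N'=\det N$. Their real parts have Gram matrix $\operatorname{Re}N'$, and $\det\operatorname{Re}N'\ge\det N'$. This proves the first claim.

Next we bound the smallest singular value of $dQ$. For real $a,b,c$ with $a^2+b^2+c^2\le1$, consider
$$d\xi_1=a\xi_1+b\xi_2,\qquad d\xi_2=c\,\xi_2,\qquad d\tau=(a-c)\tau-b .$$
Then $d\xi=a\xi\in L$, so this is a tangent vector. It has $|dy|\lesssim1/h\lesssim\sqrt n$ and, by (10), $|dg|\lesssim|g|$. At $Q=wI$ it gives
$$dQ=w\begin{pmatrix}2a&b\\b&2c\end{pmatrix}.$$
So for $Q$ near $wI$, the third singular value of $dQ$ is $\gtrsim w/(|g|+\sqrt n)$. Finally, $J$ is at least this singular value times $|dQ_{12}\wedge dQ_{22}|$. ∎

### 5.4 Counting roots

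The next lemma is a Gaussian Crofton argument, in the spirit of Kane's bound on the Gaussian surface area of algebraic hypersurfaces [K].

**Lemma 13.** If $c_0$ is small enough, then for admissible $f_1,\dots,f_l$,
$$\int_{[-1,1]^2}\mathbb E\Big[\varpi\,\varphi(Q)\,J\prod_i|f_i|\Big]dy\le C_l\prod_i[f_i].$$

*Proof.* Put $\psi=\mathbf 1_{y\in[-1,1]^2}\,e^{f_0}\prod_i|f_i|$. At the cost of a constant, we may take $Z=(g,y)$ to be standard Gaussian and bound $\mathbb E[\varphi(Q)J\psi]$.

Let $Z_0,\dots,Z_3$ be independent copies of $Z$, and let $Z(\mathbf c)=\sum_i\mathbf c_iZ_i$ for $\mathbf c\in S^3$. At a fixed $\mathbf c$, the vector $Z(\mathbf c)$ and its three tangential derivatives are independent standard Gaussians. So, given $Z(\mathbf c)$, the expected absolute Jacobian of $\mathbf c\mapsto Q(Z(\mathbf c))$ is an absolute constant times $J$.

This map is rational of bounded degree. By Bézout's theorem, each value has a bounded number of nondegenerate preimages. Integrate over $S^3$, apply the area formula, and use $\int\varphi=1$. This gives
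$$\mathbb E[\varphi(Q)J\psi]\lesssim\mathbb E\sup_{\mathbf c\in S^3,\ y\in[-1,1]^2}\psi(g(\mathbf c),y).$$

Let $f$ be admissible. The random variables $f(g(\mathbf c),\tau)$ lie in a space of Gaussian polynomials of degree at most two, and this space has absolutely bounded dimension. Expanding in an $L^2$-orthonormal basis $\phi_a$ of it gives
$$\sup_{\mathbf c,\tau}|f(g(\mathbf c),\tau)|\le[f]\sum_a|\phi_a| .$$
Gaussian hypercontractivity gives $\|\phi_a\|_{L^q}\le q-1$ for $q\ge2$. So $\sum_a|\phi_a|$ has an exponential moment with absolute constants. Since $[f_0]\lesssim c_0$, Hölder's inequality finishes the proof. ∎

### 5.5 Proof of Proposition 10

On $\mathcal C$ we have $ds\,dt/t\asymp h^2dy$. Where $\varphi(Q)\ne0$, the function $f_*=\operatorname{Tr}Q-2\sum_je_j$ equals $2H+O(1)$. Lemma 12(a) therefore gives
$$\int_{\mathcal C}I\,\frac{ds\,dt}t\lesssim\Big(1+\frac{H^2}{1+D}\Big)^{-1}\int\mathbb E\Big[\varpi\,\varphi(Q)\det N\,(1+h^2|\nu|^2)(1+\|\Xi'\|_{HS}^2)\Big(1+\frac{f_*^2}{1+D}\Big)\Big]dy .$$
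In each case we bound $\det N$ by $J$ times admissible factors, and then apply Lemmas 11 and 13.

*Case 1.* By Cauchy–Binet, $\det N\le(\rho_1\rho_2)^{-1}\det N_\rho$. Use Lemma 12(b) and (11).

*Case 2.* If $t_0\ge1/2$, then $\rho_1\rho_2\gtrsim1$ and Case 1 applies. Let $t_0<1/2$, and let $\beta=(\beta_j)_{j\text{ large}}$, so that $[\beta]\lesssim\sqrt\mu$. Small indices have $\rho_j\gtrsim1$. Hence
$$N\lesssim N_\rho+|\beta|^2I .$$
If $\lambda_{\min}(N_\rho)\ge1$, then $\det N\lesssim(1+|\beta|^2)^2\det N_\rho$. Otherwise $\sqrt{\det N}\lesssim(1+|\beta|)\sqrt{\operatorname{Tr}N}$. By Lemma 12(b),(c), in either event
$$\det N\lesssim J\,(1+|\beta|)^4\Big(|\omega|+\frac{|g|+\sqrt n}{w}\sqrt{\operatorname{Tr}N}\Big).$$
Here $1-|\tau|^2\gtrsim1$ and $|Q_{12}|\le1$, so
$$\sqrt{\operatorname{Tr}N}\lesssim1+\|P_L\Pi\Xi\|_{HS}+|(1-|\tau|^2)v_1-Q_{12}|+h|\bar\tau v_1-v_2| .$$
Lemma 11 controls every term.

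*Case 3.* Write $\xi=\mathcal Lx$. Since $d=n$ and $Q$ is close to $wI$, we have $|\operatorname{Im}x|\le2t$ and $|\operatorname{Re}x|\ge1/2$. Moreover
$$B\operatorname{Re}x=\operatorname{Im}(Ax)-R\operatorname{Im}x,\qquad|\operatorname{Im}(Ax)|\le t\|\Xi\|_{HS}.$$
Thus $1\lesssim(t_0/\chi)(1+\|\Xi\|_{HS}/\sqrt n)$. Insert the square of this inequality into Case 1. ∎

## 6. Proof of Theorem 1

**From cells to annuli.** Parametrise $\mathbb H$ by
$$s=\sinh r\sin\phi,\qquad t=\cosh r-\sinh r\cos\phi,\qquad\frac{ds\,dt}t=\sinh r\,dr\,d\phi .$$
Since $e^{-r}\le t\le e^{-r}+\frac12\phi^2\sinh r$, the cell $\mathcal C$ contains the set
$$r_0\le r\le r_0+h,\qquad|\phi|\le\min(1,h/\sinh r).$$
Because $I$ is radial and $\rho$ is decreasing,
$$\int_{r_0}^{r_0+h}\rho\,I\sinh r\,dr\lesssim\Big(1+\frac{u_0}h\Big)\rho(u_0)\int_{\mathcal C}I\,\frac{ds\,dt}t.\tag{12}$$

**The decay of $\rho$.** We have
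$$\prod_{j\ge5}\rho_j\lesssim e^{-c\mu},\qquad\rho_k^2\le\frac{1+\mu}{1+u_0^2\vartheta_k^2}.$$
The second bound holds because $\theta_j^2u_0^2\le(1+\theta_k^2u_0^2)\min(1,\theta_j^2u_0^2)$ for $j\ge k$. Consequently
$$\rho(u_0)(1+\mu)^C\mathcal E\lesssim(1+\mu)^{-2}f(u_0),$$
where the three cases of Proposition 10 allow, respectively, the nonincreasing functions
$$f(u)=\frac1{1+u^2\vartheta_4^2},\qquad f(u)=\frac{1+\sqrt n/w}{\sqrt{(1+u^2\vartheta_1^2)(1+u^2\vartheta_2^2)}},\qquad f(u)=\mathbf 1_{u\le5}+\min\big(1,(u\chi)^{-2}\big).$$
For the third function we use Case 1 as well as Case 3.

**Summing the annuli.** Partition $[0,\infty)$ by $r_0=0$ and $r_{i+1}=r_i+h_i$. Here $h_i,u_i,\mu_i$ are the quantities of Section 5 at $r_i$. By (12),
$$\int_{\mathbb H}\rho\,I\,\frac{ds\,dt}t\lesssim\Upsilon(w)\sum_i\Big(1+\frac{u_i}{h_i}\Big)(1+\mu_i)^{-2}f(u_i).$$

For $r_i\le1$ we have $h_i\asymp(1+\vartheta_1^2)^{-1/2}$, $u_i\asymp ih_i$ and $1+\mu_i\asymp1+i^2$. These terms sum to $O(f(0))$.

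On an interval $[l,l+1]$ with $l\ge1$, the quantity $\mu$ varies by a bounded factor and $1/h\asymp\sqrt{1+\mu}$. The interval contains $O(\sqrt{1+\mu})$ points $r_i$, and together they contribute $O(e^lf(\sinh l))$. Hence
$$\int_{\mathbb H}\rho\,I\,\frac{ds\,dt}t\lesssim\Upsilon(w)\Big(f(0)+\int_0^\infty f(u)\,du\Big).$$

Take $d=n+4$ in the first two cases and $d=n$ in the third. By (7), the last bracket is at most a constant times, respectively,
$$1+\frac1{\varepsilon+\vartheta_4(A)},\qquad\Big(1+\frac{\sqrt n}W\Big)\Big(1+\mathcal I\big(\varepsilon+\vartheta_1(A),\varepsilon+\vartheta_2(A)\big)\Big),\qquad1+\frac1\chi.\tag{13}$$

**Integrating over $w$.** On $[W/6,8W]$ we have $D(w)\asymp D(W)$. If $D(W)\le1$, then $\Upsilon\lesssim1$. Otherwise substitute
$$z=\frac{W}{\sqrt{D(W)}}\cdot\frac{H(w)}w .$$
Then $dz/dw\asymp\sqrt{D(W)}/W$ and $\Upsilon\asymp\sqrt{D(W)}/(1+z^2)$. In both cases
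$$\int_{W/6}^{8W}\Upsilon(w)\,dw\lesssim W .$$
By Proposition 9 and (6), $p$ is at most a constant times $\eta^2W=\varepsilon^2$ times each quantity in (13). The first and third give (a), and the second gives (b). ∎

## 7. Proofs of the corollaries

**Corollary 4.** Apply Theorem 1(b) to $\sqrt nA$, with $\varepsilon'=\varepsilon\sqrt{W/n}$. Since $W\le2n$,
$$\varepsilon'+\vartheta_k(\sqrt nA)\ge\sqrt{\frac Wn}\;\frac{\varepsilon+b_k}{1+\|A\|^2}\qquad(k=1,2).$$
The function $\mathcal I$ is homogeneous of degree $-1$ and nonincreasing in both arguments. So the probability is at most a constant times
$$\varepsilon^2\Big(1+\frac{\sqrt n}W\Big)\Big(\frac Wn+(1+\|A\|^2)\sqrt{\frac Wn}\;\mathcal I(\varepsilon+b_1,\varepsilon+b_2)\Big).$$
Since $1\le W\le2n$, we have $(1+\sqrt n/W)\sqrt{W/n}\lesssim1$. ∎

**Corollary 5.** Apply Theorem 1(a) to $\hat A=\sqrt n(A-z)/\gamma$. Its imaginary part is $yI$ with $y=-\sqrt n\operatorname{Im}z/\gamma$, and
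$$\chi=\frac{|\operatorname{Im}z|}{\|A-\operatorname{Re}z\|+\gamma}.$$
With $W$ and $e_j$ those of $\hat A$,
$$\theta_j(\hat A)\ge\frac{2|y|\sqrt{e_j(W)}}{(W+\|\hat A\|^2)^{1/2}}\gtrsim\frac{\sqrt{e_j(W)}}{1+1/\chi}.$$
If $W\ge5$, then $\sum_{j\ge4}e_j(W)\ge W-4\ge W/5$, so $\vartheta_4(\hat A)\gtrsim\sqrt W/(1+1/\chi)$. If $W<5$, use the term $\chi$ in Theorem 1(a) instead. In both cases, for all $\eta>0$,
$$\mathbb P(\sigma(\hat A+G)\le\eta)\lesssim\eta^2\big(W+\sqrt W/\chi\big).$$
Take $\eta=\sqrt n\,\varepsilon/\gamma$ and use $W\le2n$. ∎

## References

[BGKS] J. Banks, J. Garza-Vargas, A. Kulkarni, N. Srivastava, *Overlaps, eigenvalue gaps, and pseudospectrum under real Ginibre and absolutely continuous perturbations*, arXiv:2005.08930.

[BKMS] J. Banks, A. Kulkarni, S. Mukherjee, N. Srivastava, *Gaussian regularization of the pseudospectrum and Davies' conjecture*, arXiv:1906.11819.

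[CES1] G. Cipolloni, L. Erdős, D. Schröder, *Optimal lower bound on the least singular value of the shifted Ginibre ensemble*, arXiv:1908.01653.

[CES2] G. Cipolloni, L. Erdős, D. Schröder, *On the condition number of the shifted real Ginibre ensemble*, arXiv:2105.13719.

[E1] A. Edelman, *Eigenvalues and condition numbers of random matrices*, SIAM J. Matrix Anal. Appl. 9 (1988).

[E2] A. Edelman, *The probability that a random real Gaussian matrix has k real eigenvalues, related distributions, and the circular law*, J. Multivariate Anal. 60 (1997).

[EJ] L. Erdős, H. C. Ji, *Wegner estimate and upper bound on the eigenvalue condition number of non-Hermitian random matrices*, arXiv:2301.04981.

[HSW] X. Hu, Z. Song, X. Wu, *Least singular values of Gaussian matrices with deterministic shifts*, arXiv:2610.27008.

[JSS] V. Jain, A. Sah, M. Sawhney, *On the real Davies' conjecture*, arXiv:2005.08908.

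[K] D. Kane, *The Gaussian surface area and noise sensitivity of degree-d polynomial threshold functions*, Comput. Complexity 20 (2011).

[SS] M. Shcherbina, T. Shcherbina, *The least singular value of the general deformed Ginibre ensemble*, arXiv:2204.06026.

[SST] A. Sankar, D. Spielman, S.-H. Teng, *Smoothed analysis of the condition numbers and growth factors of matrices*, SIAM J. Matrix Anal. Appl. 28 (2006).

[WCF] T. Würfel, M. Crumpton, Y. Fyodorov, *Mean left-right eigenvector self-overlap in the real Ginibre ensemble*, arXiv:2310.04307.
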